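\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\title{Borel common transversals for closed subgroups of Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Polish group and let $H\le G$ be a closed subgroup. We determine when some Borel subset of $G$ represents every left coset and every right coset of $H$ exactly once. For compact $H$, Ando and Thom showed that Ore's index condition is sufficient. We show that in general there is exactly one further obstruction, namely an invariant measure which gives different volumes to the two coset spaces. It follows that a connected locally compact Polish group has polynomial growth if and only if all its closed subgroups have Borel common transversals. We also characterize the countable groups which have a Borel common transversal in every Polish group containing them as a discrete subgroup. Higher rank lattices have this property, and infinite amenable groups do not.
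\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ and $K$ be subgroups of a group $G$. We call $T\subset G$ a \emph{common transversal} for the pair $(K,H)$ if it contains exactly one point of every left coset $gH$ and exactly one point of every right coset $Kg$. When $K=H$, we speak of a common transversal for $H$. By a theorem of Ore \cite{Ore}, such a set exists if and only if the \emph{index condition}
\[
[K:K\cap gHg^{-1}]=[H:H\cap g^{-1}Kg],\qquad \forall g\in G,
\]
holds. The two indices count the left and the right cosets contained in $KgH$. To obtain $T$, one chooses a bijection between them in each double coset separately.

In a topological group, one would like $T$ to be at least a Borel set. Ando and Thom \cite{AT} proved that a compact subgroup $H$ of a Polish group $G$ has a Borel common transversal whenever the index condition holds. They verified the condition when $H$ is a Lie group or $G$ is an inverse limit of Lie groups. Their proof starts from a Borel set of representatives of the double cosets, and for non-compact subgroups such a set usually does not exist. Earlier results on non-compact subgroups concern discrete subgroups and hold modulo the null sets of a fixed measure. Han and Wang \cite{HW} treated two lattices in $\R^d$. Dutkay, Han, Jorgensen and Picioroaga \cite{DHJP} treated commuting measure preserving actions, including lattices in groups of polynomial growth.

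We solve the problem for arbitrary closed subgroups $H,K$ of an arbitrary Polish group $G$. Let $G_0$ be the union of the double cosets $KgH$ for which both indices above are countable. Put
\[
X_0=G_0/H,\qquad Y_0=K\backslash G_0 .
\]
A $\sigma$-finite Borel measure $m$ on the disjoint union $X_0\sqcup Y_0$ is \emph{invariant} if it is preserved by every Borel bijection between Borel subsets of $X_0\sqcup Y_0$ which keeps each coset in its double coset. We say that the \emph{covolume condition} holds if
\[
m(X_0)=m(Y_0)\quad\text{in }[0,\infty]\quad\text{for every invariant measure } m .
\]
For discrete subgroups, this means that $K$ and $H$ have the same covolume for every $\sigma$-finite measure on $G$ which is invariant under $K$ on the left and under $H$ on the right, see Lemma \ref{lem discrete}. Our main result is the following Borel form of Ore's theorem.

\begin{theorem}\label{thm main}
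Let $G$ be a Polish group and let $H,K\le G$ be closed subgroups. The pair $(K,H)$ has a Borel common transversal if and only if it satisfies the index condition and the covolume condition.
\end{theorem}

If all open subgroups of $H$ and $K$ have finite index, the second condition follows from the first (Proposition \ref{prop finite}). This covers compact subgroups, and hence the theorem of \cite{AT}, as well as connected subgroups. In general the second condition is needed. Example \ref{ex spiral} gives a discrete subgroup of a three-dimensional connected solvable Lie group which satisfies the index condition and has no Haar measurable common transversal.

Both conditions can be verified for large classes of subgroups. Let $H\le G$ be closed and locally compact, with left Haar measure $\lambda$. We say that $H$ has \emph{subexponential growth in $G$} if $\limsup_n\lambda(H\cap C^n)^{1/n}\le 1$ for every compact $C\subset G$. Lie groups are allowed to be disconnected, and in particular discrete.

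\begin{theorem}\label{thm growth}
Let $H$ be a closed subgroup of a Polish group $G$. The index condition and the covolume condition hold for $H$ in each of the following cases:
\begin{enumerate}
\item $H$ is a Lie group with finitely many components;
\item $H$ is a Lie group and has subexponential growth in $G$;
\item $G$ is an inverse limit of Lie groups, and $H$ is locally compact and has subexponential growth in $G$.
\end{enumerate}
\end{theorem}

For almost connected groups, the growth assumption is sharp.

\begin{corollary}\label{cor poly}
Let $G$ be a locally compact Polish group with $G/G^\circ$ compact. Every closed subgroup of $G$ has a Borel common transversal if and only if $G$ has polynomial growth.
\end{corollary}

It is observed in \cite{AT} that the polar and Iwasawa decompositions give common transversals with $T=T^{-1}$, a property which the construction there need not have. We show that only a parity obstruction stands in the way. For finite groups, the criterion is known from the study of subgroup perfect codes, see \cite{CWX}.

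\begin{theorem}\label{thm symmetric}
Let $H$ be a closed locally compact subgroup of a Polish group, and suppose that $H$ has a Borel common transversal. Then it has one with $T=T^{-1}$ if and only if every double coset $D=D^{-1}$ which consists of a finite odd number of left cosets contains an element $g$ with $g^2=1$.
\end{theorem}

Finally, we ask which countable groups behave like finite groups, in that the ambient group is irrelevant. The answer is given by measure equivalence. A \emph{self-coupling} of a countable group $\Gamma$ is a standard Borel space $\Omega$ with a $\sigma$-finite measure and commuting measure preserving Borel actions of $\Gamma$ on the left and on the right, each of which is free and has a Borel fundamental domain. The measures of these two domains are the \emph{covolumes} of the coupling. They may be infinite.

\begin{theorem}\label{thm universal}
For a countable group $\Gamma$, the following are equivalent:
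\begin{enumerate}
\item $\Gamma$ has a Borel common transversal in every Polish group which contains it as a discrete subgroup.
\item $\Gamma$ has a Borel common transversal in $\Sym(\Gamma\times\N)$, where $\Gamma$ acts by left multiplication on the first coordinate.
\item The two covolumes of every self-coupling of $\Gamma$ are equal.
\end{enumerate}
These conditions fail for all infinite amenable groups. They hold for all lattices in connected simple Lie groups with trivial centre and real rank at least two.
\end{theorem}

The proof of Theorem \ref{thm main} never selects representatives of double cosets. It splits $G$ into $G_0$ and its complement, and rests on a known theorem in each part. On $G_0$ we use Nadkarni's theorem \cite{Na}. The passage from that theorem to equidecomposability is due to Becker and Kechris \cite{BK}, see also Chen \cite{Ch}. Outside $G_0$ we use a recent coding theorem of Hu \cite{Hu}, which extends work of Arant, Kechris and Lutz \cite{AKL}. Since \cite{Hu} is a preprint, the appendix proves the version that we need. The counting argument behind Theorem \ref{thm growth} goes back to \cite{DHJP}, and our use of superrigidity follows Furman \cite{Fu}.

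\section{The covolume condition}

In this section we describe the invariant measures and prove Theorem \ref{thm growth}. Throughout, $G$ is a Polish group, $H$ and $K$ are closed subgroups, $X=G/H$ and $Y=K\backslash G$. These are Polish spaces, and the quotient maps have Borel sections $s\colon X\to G$ and $t\colon Y\to G$ \cite[Theorem 12.17]{Ke}. We fix countable dense subgroups $H_*\le H$ and $K_*\le K$. A closed subgroup of a Polish group has countable index if it is open, and index $2^{\omega}$ otherwise. Cosets $x\in X$ and $y\in Y$ lie in the same double coset if and only if $x\cap y\ne\emptyset$, since $kgH\cap Kgh$ contains $kgh$.

\begin{lemma}\label{lem cber}
The set $G_0$ is Borel. The relation $E$ of lying in the same double coset is a countable Borel equivalence relation on $X_0\sqcup Y_0$.
\end{lemma}

\begin{proof}
The group $K\cap gHg^{-1}$ is open in $K$ if and only if $g^{-1}Vg\subset H$ for some $V$ in a countable basis of identity neighbourhoods of $K$. This is an $F_\sigma$ condition on $g$, and so is the condition for the other index. Hence $G_0$ is Borel. Points of $X_0$ and $Y_0$ have open stabilizers in $K$ and $H$, respectively. Thus $E$ is the union of the graphs of the maps $x\mapsto kx$, $y\mapsto yh$, $x\mapsto Ks(x)h$ and $y\mapsto kt(y)H$, where $h\in H_*$ and $k\in K_*$.
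\end{proof}

The invariant measures of the introduction are thus the $\sigma$-finite $E$-invariant measures. We recall three facts about a countable Borel equivalence relation $F$ on a standard Borel space $Z$, see \cite{DJK}. A \emph{complete section} is a set which meets every class.
\begin{enumerate}
\item[(F1)] $F$ is a countable union of graphs of Borel involutions (Feldman--Moore). Running through them greedily, one obtains a maximal matching which is Borel in any Borel graph contained in $F$.
\item[(F2)] A $\sigma$-finite $F|_A$-invariant measure on a Borel complete section $A$ extends uniquely to a $\sigma$-finite $F$-invariant measure on $Z$.
\item[(F3)] If $A$ is a Borel complete section and $F|_A$ has no invariant probability measure, then there is a Borel injection $Z\to A$ with graph in $F$.
\end{enumerate}
Fact (F3) combines Nadkarni's theorem \cite[Theorem 4.3.1]{BK}, by which $F|_A$ is compressible, with \cite[Proposition 2.2]{DJK}.

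By (F1), every invariant measure $m$ satisfies the mass transport identity
\begin{equation}\label{eq transport}
\int_{X_0}\sum_{y:\,x\cap y\neq\emptyset}f(x,y)\,dm(x)=\int_{Y_0}\sum_{x:\,x\cap y\neq\emptyset}f(x,y)\,dm(y)
\end{equation}
for Borel functions $f\ge 0$. The counting measure on a single class of $E$ is invariant. So the covolume condition implies the index condition for all $g\in G_0$.

\begin{lemma}\label{lem discrete}
Let $H$ and $K$ be discrete. Then $G_0=G$, and the covolume condition holds if and only if $\tilde m(s(X))=\tilde m(t(Y))$ for every $\sigma$-finite Borel measure $\tilde m$ on $G$ which is left $K$-invariant and right $H$-invariant.
\end{lemma}

\begin{proof}
Lying in the same double coset is a countable Borel equivalence relation on $G\sqcup X\sqcup Y$. Both $G$ and $X\sqcup Y$ are complete sections, and the graphs of $s$ and $t$ are contained in the relation. Now apply (F2).
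\end{proof}

\begin{proposition}\label{prop finite}
Suppose that all open subgroups of $H$ and of $K$ have finite index. Then the index condition implies the covolume condition.
\end{proposition}

\begin{proof}
The double coset containing $x\in X_0$ consists of a finite number $n(x)$ of left cosets, and of the same number of right cosets. Apply \eqref{eq transport} to $f(x,y)=1/n(x)$.
\end{proof}

For the rest of this section, let $K=H$. In case (3) of Theorem \ref{thm growth}, we use that there are continuous homomorphisms $\pi_k$ from $G$ to Lie groups whose kernels $N_k$ decrease and are eventually contained in any identity neighbourhood.

\begin{lemma}\label{lem modulus}
Assume (2) or (3) of Theorem \ref{thm growth}. Let $g\in G$, and suppose that $U=H\cap gHg^{-1}$ is open in $H$. Then $g^{-1}Ug=H\cap g^{-1}Hg$ is open in $H$, and $\lambda(g^{-1}Ag)=\lambda(A)$ for all Borel sets $A\subset U$. In particular, $H$ is unimodular.
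\end{lemma}

\begin{proof}
We first find a compact normal subgroup $M$ of $H$ such that $M\subset U$, $g^{-1}Mg=M$, and $H/M$ is a Lie group. In case (2), take $M=\{1\}$. In case (3), take $M=H\cap N_k$, with $k$ so large that $M$ is compact and contained in $U$. The locally compact group $H/M$ injects continuously into a Lie group, so it is a Lie group. Since $N_k$ is normal, $g^{-1}Mg\subset H\cap N_k=M$. A compact Lie group is not isomorphic to a proper closed subgroup of itself, as one sees by comparing dimensions and numbers of components. Hence $\pi_l(g^{-1}Mg)=\pi_l(M)$, so that $M\subset g^{-1}MgN_l$ for all $l$. As $g^{-1}Mg$ is closed, it equals $M$.

Let $H_1$ be the preimage in $H$ of the identity component of $H/M$. It is open in $H$ and contained in $U$. The group $g^{-1}H_1g/M$ is a closed connected subgroup of $H/M$ of full dimension. Therefore $g^{-1}H_1g=H_1$, and $g^{-1}Ug$ is open.

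Conjugation $U\to g^{-1}Ug$ multiplies $\lambda$ by a constant $\delta>0$. Let $V\subset H_1$ be a compact identity neighbourhood, and put $C=V\cup\{g,g^{-1}\}$. For $n\in\Z$, the set $g^{-n}Vg^{n}$ has measure $\delta^n\lambda(V)$ and lies in $H\cap C^{2|n|+1}$. Subexponential growth forces $\delta=1$. The last assertion is the case $g\in H$.
\end{proof}

\begin{proposition}\label{prop growth}
Assume (2) or (3) of Theorem \ref{thm growth}. Then the covolume condition holds.
\end{proposition}

\begin{proof}
Let $m$ be invariant. By symmetry, it suffices to show that $m(X_0)<\infty$ implies $m(Y_0)\le m(X_0)$. We claim that for Borel sets $A\subset G_0$,
\begin{equation}\label{eq haar}
\int_{X_0}\lambda\bigl(H\cap s(x)^{-1}A\bigr)\,dm(x)=\int_{Y_0}\lambda\bigl(H\cap At(y)^{-1}\bigr)\,dm(y).
\end{equation}
Indeed, let $g\in x\cap y$, so that $x\cap y=(H\cap gHg^{-1})g$. By Lemma \ref{lem modulus}, the sets $g^{-1}(A\cap x\cap y)$ and $(A\cap x\cap y)g^{-1}$ have the same Haar measure $f(x,y)$. Since $H$ is unimodular,
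\[
f(x,y)=\lambda\bigl(s(x)^{-1}(A\cap x\cap y)\bigr)=\lambda\bigl((A\cap x\cap y)t(y)^{-1}\bigr).
\]
Now \eqref{eq haar} follows from \eqref{eq transport}.

Let $\nu$ be the image of $m|_{Y_0}$ under $t$. Let $B\subset t(Y_0)$ be compact with $\nu(B)<\infty$, and let $\varepsilon>0$. By inner regularity, it is enough to prove $\nu(B)-\varepsilon\le m(X_0)$.

By \eqref{eq transport}, the image of $\nu|_B$ under $b\mapsto bH$ has the integrable density $x\mapsto\sharp(B\cap x)$ with respect to $m|_{X_0}$. So there is $\varepsilon'>0$ such that $\nu\{b\in B\mid bH\in S\}<\varepsilon$ whenever $S\subset X_0$ is Borel with $m(S)<\varepsilon'$. Choose a compact set $D\subset s(X_0)$ whose image in $X_0$ has a complement of measure less than $\varepsilon'$. Since $m|_{X_0}$ is invariant under left translation by $H$, we get
\begin{equation}\label{eq most}
\nu\{b\in B\mid hb\in DH\}\ge\nu(B)-\varepsilon\qquad\text{for every }h\in H .
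\end{equation}

Let $C\subset G$ be a compact symmetric set containing $B$, $D$ and an identity neighbourhood of $H$. Put $H_n=H\cap C^n$, and apply \eqref{eq haar} to $A=H_nB\cap DH$. The set $B$ meets each right coset at most once. Hence, by Fubini's theorem and \eqref{eq most}, the right-hand side is at least $\lambda(H_n)(\nu(B)-\varepsilon)$. On the left, only cosets with $s(x)\in D$ contribute, and for these $H\cap s(x)^{-1}A\subset H_{n+2}$. Thus
\[
\lambda(H_n)\,(\nu(B)-\varepsilon)\le\lambda(H_{n+2})\,m(X_0).
\]
Subexponential growth gives $\liminf_n\lambda(H_{n+2})/\lambda(H_n)\le1$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm growth}]
In case (1), the index condition is checked as for compact Lie groups in \cite{AT}. The closed subgroups $U=H\cap gHg^{-1}$ and $g^{-1}Ug$ of $H$ are isomorphic. If their dimension is smaller than that of $H$, both have index $2^\omega$. Otherwise both are open and have index $\sharp\pi_0(H)/\sharp\pi_0(U)$. The covolume condition follows from Proposition \ref{prop finite}.

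In cases (2) and (3), the covolume condition is Proposition \ref{prop growth}, and it implies the index condition on $G_0$. For $g\notin G_0$, Lemma \ref{lem modulus}, applied to $g$ and $g^{-1}$, shows that both indices are $2^\omega$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

We construct the transversal separately on $G_0$ and on $G_\infty=G\setminus G_0$. We write $X_\infty=G_\infty/H$ and $Y_\infty=K\backslash G_\infty$. The Lusin--Souslin theorem, that injective Borel images of Borel sets are Borel, is used without comment.

\begin{lemma}\label{lem SB}
Let $p\colon\Omega\to P$ and $q\colon\Omega\to Q$ be Borel maps between standard Borel spaces. Let $A,B\subset\Omega$ be Borel sets, on each of which both $p$ and $q$ are injective. If $p(A)=P$ and $q(B)=Q$, then there is a Borel set $T\subset A\cup B$ on which both $p$ and $q$ are bijective.
\end{lemma}

\begin{proof}
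The maps $f=q\circ(p|_A)^{-1}$ and $f'=p\circ(q|_B)^{-1}$ are Borel injections. The Borel Schr\"oder--Bernstein construction \cite[Theorem 15.7]{Ke} gives a Borel set $P_1\subset P$ such that $f$ on $P_1$ and $f'^{-1}$ on $P\setminus P_1$ combine to a bijection $P\to Q$. Take $T=(A\cap p^{-1}(P_1))\cup(B\setminus p^{-1}(P_1))$.
\end{proof}

\begin{proposition}\label{prop countable}
If the covolume condition holds, then some Borel set $T_0\subset G_0$ meets every coset in $X_0$ and every coset in $Y_0$ exactly once.
\end{proposition}

\begin{proof}
By (F1), there is a Borel matching $\theta$ between $X_0$ and $Y_0$, contained in $E$, such that no class has unmatched points on both sides. Let $Z_1$ be the union of the classes with an unmatched point in $Y_0$, and $Z_2$ the union of those with an unmatched point in $X_0$. These are disjoint Borel sets, and outside them $\theta$ is a bijection.

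Put $X_1=X_0\cap Z_1$ and $Y_1=Y_0\cap Z_1$. Then $\theta$ maps $X_1$ injectively into $Y_1$, and both $X_1$ and $R=Y_1\setminus\theta(X_1)$ are complete sections of $Z_1$. Suppose that $E|_{X_1}$ has an invariant probability measure. By (F2), it extends to an invariant measure $m$ concentrated on $Z_1$. Countably many translates of $R$ cover $Z_1$, so $m(R)>0$. Hence
\[
m(Y_0)=1+m(R)>1=m(X_0),
\]
contrary to the covolume condition. By (F3), there is thus a Borel injection $Y_1\to X_1$ with graph in $E$. Together with $\theta$, it yields a Borel bijection $X_1\to Y_1$ with graph in $E$, by the Schr\"oder--Bernstein construction. The same argument applies to $Z_2$.

We obtain a Borel bijection $\varphi\colon X_0\to Y_0$ with graph in $E$. Let $h(x)$ be the first element in an enumeration of $H_*$ with $Ks(x)h(x)=\varphi(x)$. Then $T_0=\{s(x)h(x)\mid x\in X_0\}$ is as required.
\end{proof}

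On $G_\infty$ there is enough room for a right coset to record the name of the left coset matched with it. The tool is the following weak form of \cite[Theorem 5.1]{Hu}, which is proved in the appendix.

\begin{theorem}[Hu]\label{thm coding}
Let a Polish group $H$ act continuously on a Polish space $Z$, and let $Z_\infty$ be the Borel set of points with uncountable orbit. There is a Borel map $c\colon Z_\infty\times2^\omega\to H$ such that $(z,a)\mapsto c(z,a)z$ is injective.
\end{theorem}

\begin{proposition}\label{prop uncountable}
If the index condition holds, then some Borel set $T_\infty\subset G_\infty$ meets every coset in $X_\infty$ and every coset in $Y_\infty$ exactly once.
\end{proposition}

\begin{proof}
By the index condition, both indices are uncountable for $g\in G_\infty$. So all orbits of $H$ on $Y_\infty$ and of $K$ on $X_\infty$ are uncountable. Theorem \ref{thm coding}, applied to the right action of $H$ on $Y$, gives a Borel map $c\colon Y_\infty\times2^\omega\to H$ such that $(y,a)\mapsto y\,c(y,a)$ is injective. Choose a Borel injection $\iota\colon X\to2^\omega$ and put
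\[
A=\{s(x)\,c(Ks(x),\iota(x))\mid x\in X_\infty\}.
\]
This Borel set meets each $x\in X_\infty$ exactly once. The right coset of the point chosen in $x$ determines $\iota(x)$, so $A$ meets each right coset at most once. In the same way, the action of $K$ on $X$ gives a Borel set $B\subset G_\infty$ which meets each $y\in Y_\infty$ exactly once and each left coset at most once. Apply Lemma \ref{lem SB} to the quotient maps of $G_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
If both conditions hold, then $T_0\cup T_\infty$ is a Borel common transversal. Conversely, let $T$ be a Borel common transversal. Then $gH\mapsto Kg$, for $g\in T$, is a Borel bijection $X\to Y$ which preserves every double coset. This gives the index condition. The bijection maps $X_0$ onto $Y_0$ and preserves every invariant measure, which gives the covolume condition.
\end{proof}

The same two tools produce symmetric transversals. A left transversal with $T=T^{-1}$ is automatically a right transversal.

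\begin{proof}[Proof of Theorem \ref{thm symmetric}]
Suppose that $T=T^{-1}$, and that $D=D^{-1}$ consists of an odd number of left cosets. Then inversion has a fixed point on the odd set $T\cap D$. This proves necessity.

For the converse, let $S$ be a Borel common transversal. The index condition holds, and $G_0$ and $G_\infty$ are closed under inversion.

We first treat $G_\infty$. Apply Theorem \ref{thm coding} to the left action of $H$ on $X$. Put $e(x,a)=c(x,a)x$, and fix a Borel injection $\iota\colon X\times\N\to2^\omega$. Define a Borel function $r\colon X_\infty\to\N$ by $r(e(x',\iota(x,n)))=n+1$, and $r=0$ at all other points. For $x\in X_\infty$, put $x'=s(x)^{-1}H$, $a=\iota(x,r(x))$, and
\[
p(x)=e(x',a),\qquad w(x)=s(x)\,c(x',a)^{-1}.
\]
Then $w(x)\in x$ and $w(x)^{-1}\in p(x)$. The map $p$ is injective and increases $r$ by one. Hence every point of $X_\infty$ is uniquely of the form $p^n(x)$, with $n\ge0$ and $x$ outside the image of $p$. Let $X'$ be the Borel set of points for which $n$ is even. Then $X_\infty=X'\sqcup p(X')$, so $w(X')\cup w(X')^{-1}$ is a symmetric Borel left transversal of $G_\infty$.

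On $X_0$, join distinct cosets $x$ and $x'$ if some element of $x$ has its inverse in $x'$. Such an element can be found in the countable set $s(x)H_*$. Thus the graph is Borel and locally countable. Moreover, each Borel matching lifts to a symmetric Borel set which meets the matched cosets exactly once and misses the others. The components are the sets $(D\cup D^{-1})/H$, for double cosets $D\subset G_0$. They are complete bipartite if $D\ne D^{-1}$, and complete if $D=D^{-1}$. Take a maximal Borel matching. It remains to treat the components which contain an unmatched coset.

Let $\Omega$ be the union of the double cosets $D\neq D^{-1}$ which contain an unmatched coset. It is Borel, and $\Omega\cap\Omega^{-1}=\emptyset$ by maximality. On $\Omega\cup\Omega^{-1}$ we use $(S\cap\Omega)\cup(S\cap\Omega)^{-1}$.

If $D=D^{-1}$ contains an unmatched coset, then it contains exactly one, say $u$. Translating $u$ by $H_*$ and deleting repetitions enumerates $D/H$ in a Borel way. If $D/H$ is infinite, we replace the matching by one which pairs consecutive terms. If $D/H$ is finite, then its cardinality is odd, so $D$ contains an element $g$ with $g^2=1$. Since $hgh^{-1}\in hgH$ for $h\in H$, the coset $u$ contains such an element too. These elements form a closed subset of the $\sigma$-compact set $u$. The Arsenin--Kunugui theorem \cite[Theorem 18.18]{Ke} selects one as a Borel function of $u$, and we add it to the transversal.
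\end{proof}

\section{Examples and applications}

We begin by showing that the index condition alone is not sufficient.

\begin{example}\label{ex spiral}
Choose $\theta\in\R$ such that $e^{(1+i\theta)\tau}\notin\mathbb Q(i)$ for all real $\tau\ne0$. This excludes only countably many $\theta$. Let $G=\C\rtimes\R$, where $\tau$ acts by multiplication with $e^{(1+i\theta)\tau}$, and let $H=\Z[i]$. For $g=(z,\tau)$, we have $gHg^{-1}=e^{(1+i\theta)\tau}\Z[i]$. Both indices are $1$ if $\tau=0$, and both are countably infinite otherwise. So $H$ has a common transversal by Ore's theorem.

On the plane $\C\times\{\tau\}$, the left and right actions of $H$ are translations by lattices of covolume $1$ and $e^{2\tau}$. Thus Lebesgue measure on such a plane violates the covolume condition for $\tau\ne0$. By Fubini's theorem, no common transversal is even Haar measurable.
\end{example}

The same phenomenon occurs in every connected Lie group which does not have polynomial growth.

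\begin{proof}[Proof of Corollary \ref{cor poly}]
By the Gleason--Yamabe theorem, $G$ is an inverse limit of Lie groups $G/N$, with $N$ compact and $G/N$ having finitely many components.

Suppose that $G$ has polynomial growth. Let $H$ be a closed subgroup, $C\subset G$ a compact set, and $V$ a compact symmetric identity neighbourhood in $G$. Choose $F\subset H\cap C^n$ maximal such that the sets $fV$, $f\in F$, are disjoint. Then $\sharp F\le\vol(C^nV)/\vol(V)$ and $H\cap C^n\subset F(H\cap V^2)$. Hence $H$ has subexponential growth in $G$, and Theorems \ref{thm growth} and \ref{thm main} apply.

Suppose that $G$ does not have polynomial growth. Then neither does $G/N$. A Borel common transversal for a closed subgroup $H\supset N$ projects injectively onto one for $H/N$. So we may assume that $G$ is a Lie group with finitely many components, with Lie algebra $\mathfrak g$.

By the theorem of Guivarc'h and Jenkins \cite{Gu,Je}, a connected Lie group has polynomial growth if and only if all operators $\ad\xi$ have purely imaginary spectrum. Hence there is $\xi\in\mathfrak g$ such that $\ad\xi$ has an eigenvalue with positive real part. Let $\alpha$ be an eigenvalue with maximal real part, and let $v\in\mathfrak g\otimes\C$ be an eigenvector. As $\alpha+\bar\alpha$ is not an eigenvalue, $[v,\bar v]=0$. So the real and imaginary parts of $v$ span an abelian subalgebra $\mathfrak v$, which is invariant under $\ad\xi$.

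The commuting operators $\ad v$ and $\ad\bar v$ shift the generalized eigenspaces of $\ad\xi$. Hence $\ad w$ is nilpotent for all $w\in\mathfrak v$. It is non-zero for $w\ne0$, since $[\xi,w]\ne0$. Therefore $w\mapsto\Ad(\exp w)=e^{\ad w}$ is injective and proper, and $\exp$ embeds $\mathfrak v$ as a closed subgroup of $G$.

Let $\Lambda$ be a lattice in $\mathfrak v$, and put $H=\exp\Lambda$ and $a=\exp\xi$. On $\exp(\mathfrak v)a\cong\mathfrak v$, the left and right actions of $H$ are translations by $\Lambda$ and $\Ad(a)\Lambda$. Their covolumes differ by the factor $e^{\dim(\mathfrak v)\operatorname{Re}\alpha}\ne1$. By Lemma \ref{lem discrete} and Theorem \ref{thm main}, $H$ has no Borel common transversal.
\end{proof}

We turn to discrete subgroups of general Polish groups. For a self-coupling $(\Omega,m)$, we write $F_\ell$ and $F_r$ for fundamental domains of the left and the right action. The next lemma shows that a single Polish group contains all possible obstructions.

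\begin{lemma}\label{lem universal}
For every self-coupling $\Omega$ of $\Gamma$, there is a Borel map $\Phi\colon\Omega\to\Sym(\Gamma\times\N)$ with $\Phi(a\omega b)=a\Phi(\omega)b$ for all $a,b\in\Gamma$.
\end{lemma}

\begin{proof}
On $\Omega\times\N\times\N$, consider the maps
\[
p(\omega,i,j)=(\omega\Gamma,i),\qquad q(\omega,i,j)=(\Gamma\omega,j).
\]
Their targets are identified with $F_r\times\N$ and $F_\ell\times\N$. Fix an injection $\kappa\colon\Gamma\times\N\to\N$. Let $A$ be the set of triples $(\omega,i,\kappa(\gamma,i))$ with $\omega\in F_r$, $\gamma\omega\in F_\ell$ and $i\in\N$. Then $p$ is bijective on $A$. Also $q$ is injective on $A$, because $\Gamma\omega$ and $\gamma$ determine $\omega$. A set $B$ with the roles of $p$ and $q$ exchanged is defined in the same way. Lemma \ref{lem SB} gives a Borel set $W$ on which both maps are bijective. Define
\[
\Phi(\omega)(\delta,j)=(\gamma,i)\iff(\gamma^{-1}\omega\delta,i,j)\in W.
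\]
As $q|_W$ is bijective and the left action is free, each $(\delta,j)$ corresponds to exactly one $(\gamma,i)$. Using $p|_W$ and the right action, we see that the converse holds too. Thus $\Phi(\omega)$ is a permutation. The formula shows that $\Phi$ is Borel and equivariant.
\end{proof}

\begin{proposition}\label{prop higher rank}
Let $\Gamma$ be a lattice in a connected simple Lie group $L$ with trivial centre and real rank at least two. Then the two covolumes of every self-coupling of $\Gamma$ are equal.
\end{proposition}

\begin{proof}
By symmetry and scaling, we may assume that $m(F_r)=1$. The group $\Gamma$ acts on the probability space $F_r\cong\Omega/\Gamma$. The formula $\gamma x=(\gamma\cdot x)\alpha(\gamma,x)$ defines a cocycle $\alpha\colon\Gamma\times F_r\to\Gamma$. We have $m(F_\ell)=\int_{F_r}\sharp(F_\ell\cap x\Gamma)\,dm(x)$, so by ergodic decomposition we may assume that this action is ergodic. We may also pass to a finite ergodic extension of it, since the pulled back coupling has the same covolumes.

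Write $L=\mathbf L(\R)^\circ$, where $\mathbf L$ is an adjoint algebraic group. We use three results from \cite{Zi}.
\begin{enumerate}
\item[(a)] After a finite ergodic extension, the algebraic hull $\mathbf A\le\mathbf L$ of $\alpha$ is Zariski connected \cite[Section 9.2]{Zi}.
\item[(b)] Since $\Gamma$ has property (T), a cocycle with values in an amenable group is cohomologous to one with values in a compact subgroup \cite[Theorem 9.1.1]{Zi}.
\item[(c)] A cocycle whose algebraic hull is a connected adjoint $\R$-simple group $\mathbf B$, with $\mathbf B(\R)$ non-compact, is cohomologous to the restriction of a non-trivial continuous homomorphism $L\to\mathbf B(\R)$ \cite[Theorems 5.2.5 and 9.4.14]{Zi}.
\end{enumerate}

Suppose first that $\mathbf A(\R)$ is amenable. By (b), there is a measurable map $f\colon F_r\to\mathbf L(\R)$ such that $f(\gamma\cdot x)\alpha(\gamma,x)f(x)^{-1}$ lies in a fixed compact group. The map $f$ is bounded on a set of measure $3/4$, and $\Gamma$ is discrete. So there is a finite set $S\subset\Gamma$ with $m(\gamma F_r\cap F_rS)\ge1/2$ for all $\gamma\in\Gamma$. But the left action has a fundamental domain, so this measure tends to $0$ as $\gamma\to\infty$. This is a contradiction.

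Hence $\mathbf A$ has a non-compact adjoint simple quotient $\mathbf B$. By (c), $\dim\mathbf B\ge\dim L$, so that $\mathbf A=\mathbf L$. Thus $\alpha$ is cohomologous to the restriction of an automorphism of $L$. Put $L'=\Aut(L)$, which contains $\mathbf L(\R)$ and in which $L$ has finite index. Absorbing the automorphism into the transfer function, we get a measurable map $f\colon F_r\to L'$ with $f(\gamma\cdot x)\alpha(\gamma,x)=\gamma f(x)$ almost everywhere. Then $\Psi(x\delta)=f(x)\delta$ defines a map $\Psi\colon\Omega\to L'$ which is equivariant on both sides, after discarding an invariant null set.

The group $L'$ contains the lattice $\Gamma$, so it is unimodular. Let $D\subset L'$ be a Borel fundamental domain for right multiplication by $\Gamma$. Consider the measure preserving transformations $(u,\omega)\mapsto(u\gamma^{-1},\gamma\omega\delta)$ of $L'\times\Omega$, for $\gamma,\delta\in\Gamma$. They send $u\Psi(\omega)$ to $u\Psi(\omega)\delta$. So this action has the two fundamental domains
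\[
D\times F_r\qquad\text{and}\qquad\{(u,\omega)\mid u\Psi(\omega)\in D,\ \omega\in F_\ell\}.
\]
Their measures are $\vol(D)m(F_r)$ and $\vol(D)m(F_\ell)$, and $0<\vol(D)<\infty$. Thus $m(F_\ell)=m(F_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm universal}]
$(1)\Rightarrow(2)$: The group $\Gamma$ acts freely on $\Gamma\times\N$, so it is discrete in $\Sym(\Gamma\times\N)$.

$(2)\Rightarrow(3)$: Let $T$ be a Borel common transversal, and let $\Phi$ be as in Lemma \ref{lem universal}. Then $\Phi^{-1}(T)$ is a fundamental domain for both actions on $\Omega$, and its measure equals both covolumes.

$(3)\Rightarrow(1)$: Let $\Gamma$ be discrete, hence closed, in a Polish group $G$. Every $\sigma$-finite measure on $G$ which is invariant under $\Gamma$ on both sides makes $G$ a self-coupling. By Lemma \ref{lem discrete}, the covolume condition holds. Since $G_0=G$, so does the index condition, and Theorem \ref{thm main} applies.

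Higher rank lattices satisfy (3) by Proposition \ref{prop higher rank}. Let $\Gamma$ be infinite and amenable, and let $R$ be the orbit relation of a free ergodic action on a probability space. By the theorems of Dye and Ornstein--Weiss \cite{OW}, the restriction of $R$ to a set $A$ of measure $1/2$ is isomorphic to $R$. So it is also generated by a free action of $\Gamma$. Equip $\{(u,v)\in R\mid v\in A\}$ with its natural measure, and let the two actions move the two coordinates. After discarding a null set, this is a self-coupling with covolumes $1/2$ and $1$.
\end{proof}

\begin{example}
Let $\Gamma$ be a Pr\"ufer group $\Z(p^\infty)$. All its proper subgroups are finite. In any ambient group, either $g\Gamma g^{-1}=\Gamma$ or both indices are countably infinite. So $\Gamma$ has a common transversal in every group which contains it. By Theorem \ref{thm universal}, it has no Borel common transversal in $\Sym(\Gamma\times\N)$.
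\end{example}

\begin{remark}
Theorem \ref{thm universal} shows that deciding the covolume condition in general includes computing the indices of all self-couplings of a countable group. For a fixed connected Lie group, one may hope for more. We do not know whether it is then enough to test the condition on homogeneous measures, as it is in Example \ref{ex spiral} and Corollary \ref{cor poly}.
\end{remark}

\appendix

\section{Coding in uncountable orbits}

We prove Theorem \ref{thm coding}, following the pairing construction of \cite[Theorem 3.1]{Hu}. Fix a complete compatible metric $d$ on $H$ and a countable dense subgroup $H_*$. The set $Z_\infty$ consists of the points whose stabilizer is not open. It is Borel, as in Lemma \ref{lem cber}.

\subsection{Category in the orbits}
For a Borel set $A\subset Z_\infty$ and $z\in Z_\infty$, put $A^z=\{h\in H\mid hz\in A\}$. Call $A$ \emph{thin} if $A^z$ is meagre for all $z$. Let $A^\circ$ be the set of all $z\in Z_\infty$ such that $A^z$ is comeagre in some identity neighbourhood. It is Borel by \cite[Theorem 16.1]{Ke}, and $(A^\circ)^z$ is the largest open set in which $A^z$ is comeagre. Consequently:
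\begin{itemize}
\item the symmetric difference of $A$ and $A^\circ$ is thin;
\item $A^{\circ\circ}=A^\circ$, and $(uA)^\circ=uA^\circ$ for $u\in H$;
\item the operation $A\mapsto A^\circ$ preserves inclusions and disjointness.
\end{itemize}

Let $P=P^\circ$, and let $V$ be an open identity neighbourhood. The set $P_V=\{z\in Z_\infty\mid Vz\subset P\}$ is Borel, since $Vz\subset P$ if and only if $P^z$ is comeagre in $V$. As $V$ runs through a countable basis at the identity, the sets $P_V$ exhaust $P$. Moreover, $(P_V)^\circ\subset P_V$. Indeed, suppose that $h_iz\in P_V$ and $h_i\to1$. For $v\in V$, we have $vh_i^{-1}\in V$ for large $i$, and so $vz\in P$.

\subsection{Pairing}

\begin{lemma}\label{lem pairing}
Let $P=P^\circ$, and let $W$ be an open identity neighbourhood. There are countably many Borel sets $Q_i=Q_i^\circ$, elements $u_i\in H_*\cap W$ and open identity neighbourhoods $V_i$ with the following properties. The sets $Q_i$ and $u_iQ_i$ are all pairwise disjoint, they cover $P$ up to a thin set, and $V_i(Q_i\cup u_iQ_i)\subset P$.
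\end{lemma}

\begin{proof}
Enumerate the pairs $(u_j,B_j)$, where $u_j\in H_*\cap W$ and $B_j$ is a basic open subset of $Z$ with $u_jB_j\cap B_j=\emptyset$. Recursively, let $A_j$ be the set of $z\in B_j$ such that both $z$ and $u_jz$ lie in $P\setminus\bigcup_{l<j}(A_l\cup u_lA_l)$. Let $N$ be the part of $P$ which is never used. If $z\in N$, $u\in H_*\cap W$ and $uz\ne z$, then $uz\notin N$.

We claim that $N$ is thin. Otherwise, there is a point $z$ such that $N^z$ is comeagre in an open identity neighbourhood $O$. The stabilizer of $z$ is closed and nowhere dense, so there is $u\in H_*\cap W\cap O$ with $uz\ne z$. The set $\{h\in O\mid uh\in O,\ uhz\ne hz\}$ is an open identity neighbourhood. It therefore contains some $h$ with $hz,uhz\in N$, which is a contradiction.

Partition each $A_j$ into countably many Borel sets $A$, each satisfying $A\cup u_jA\subset P_V$ for some $V$. The sets $A^\circ$, with the corresponding $u_j$ and $V$, are as required.
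\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm coding}]
We build countable families $\mathcal P_n$ of disjoint Borel sets $P=P^\circ$, called cells, which cover $Z_\infty$ up to a thin set. Each $P\in\mathcal P_n$ comes with a finite set $F_P\subset H_*$ and an open symmetric identity neighbourhood $W_P$ such that
\begin{equation}\label{eq small}
d(wf,f)<2^{-n}\qquad\text{for all } w\in W_P,\ f\in F_P .
\end{equation}
Start with the single cell $Z_\infty$ and the finite set $\{1\}$. Given $P\in\mathcal P_n$, apply Lemma \ref{lem pairing} to $P$ and $W_P$. The sets $Q_i$ and $u_iQ_i$ become cells of $\mathcal P_{n+1}$. We call them partners, and label them $0$ and $1$. For either of them, say $Q$, put $F_Q=F_P\cup u_iF_P\cup u_i^{-1}F_P$. Choose $W_Q$ such that \eqref{eq small} holds at level $n+1$, $W_Q^2\subset W_P$ and $W_Q^3\subset V_i$. Thus $W_Q^3Q\subset P$.

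Let $Z_*$ be the Borel set of all $z$ such that, for every $n$, each point of $H_*z$ lies in a cell of $\mathcal P_n$. Its complement in $Z_\infty$ is thin. For $z\in Z_*$ and $a\in2^\omega$, we define elements $h_n\in H_*$ and cells $P_n\in\mathcal P_n$ with $h_nz\in P_n$ and $h_n\in F_{P_n}$. Start with $h_0=1$. The point $h_nz$ lies in a cell of $\mathcal P_{n+1}$ contained in $P_n$. If this cell has label $a(n)$, put $v_n=1$. Otherwise, let $v_n=u_i^{\pm1}$ be the element which moves it to its partner. Put $h_{n+1}=v_nh_n$, and let $P_{n+1}$ be the cell containing $h_{n+1}z$. It has label $a(n)$.

Since $v_n\in W_{P_n}$, the estimate \eqref{eq small} shows that $h_n$ converges. The limit $h(z,a)$ is a Borel function of $(z,a)$. By downward induction on $n$, we have $v_l\cdots v_n\in W_{P_n}^2$ for all $l\ge n$. Hence $h(z,a)h_n^{-1}$ lies in the closure of $W_{P_n}^2$, which is contained in $W_{P_n}^3$. Therefore
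\[
h(z,a)z\in W_{P_n}^3P_n\subset P_{n-1}\qquad\text{for all } n\ge1 .
\]
So $a$ can be read off from the labels of the cells which contain $h(z,a)z$.

For each $z\in Z_\infty$, the set of $w\in H$ with $wz\in Z_*$ is comeagre. By \cite[Theorem 18.6]{Ke}, there is a Borel map $w\colon Z_\infty\to H$ with $w(z)z\in Z_*$. Choose a Borel injection $\iota\colon Z_\infty\times2^\omega\to2^\omega$, and put
\[
c(z,a)=h\bigl(w(z)z,\iota(z,a)\bigr)\,w(z).
\]
The point $c(z,a)z$ determines $\iota(z,a)$, and hence $(z,a)$.
\end{proof}

\end{document}
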